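\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B_K}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\fo}{\mathring f}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\delv}{\partial_v}
\newcommand{\supp}{\operatorname{supp}}

\title{\bfseries A short route to optimal magnetic control\\ of a Vlasov-Poisson plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

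\begin{document}
\maketitle

\begin{abstract}
P.~Knopf showed that a Vlasov-Poisson plasma can be steered optimally by an external magnetic field, and he characterized the optimal fields. We give a short, self-contained proof of his results: global solvability, differentiability of the field-state operator, existence of optimal fields, conditions of first and second order, and uniqueness on short time intervals. The velocity bound behind global solvability follows from one weighted virial inequality and Cauchy-Schwarz. The optimality conditions are read off from one exact expansion of the cost.
\end{abstract}

\section{Introduction}

A collisionless plasma exposed to a prescribed magnetic field $B=B(t,x)$ can be modeled by the initial value problem
\begin{equation}\label{VP}
\partial_t f+v\cdot\partial_x f+(E_f+v\times B)\cdot\delv f=0,\qquad f|_{t=0}=\fo .
\end{equation}
The unknown $f=f(t,x,v)\ge0$ is the particle density on the phase space $\RR^3\times\RR^3$. It generates a charge density, a potential and an electric field,
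\[
\rho_f=\int f\dd v,\qquad \psi_f=|\cdot|^{-1}*\rho_f,\qquad E_f=-\partial_x\psi_f .
\]
For $B=0$, local solutions go back to R.~Kurth \cite{kurth}, and J.~Batt \cite{batt} reduced global existence to a bound on the velocities in the support of $f$. This bound is due to K.~Pfaffelmoser \cite{pfaff}, whose argument was shortened by J.~Schaeffer \cite{schaeffer}. P.-L.~Lions and B.~Perthame \cite{LP} reached global existence through velocity moments; see G.~Rein \cite{rein} for a survey. For general magnetic fields, J.~Wu \cite{wu} recently deduced the velocity bound from D.~Serre's compensated integrability inequality \cite{serre}.

P.~Knopf \cite{knopf} treats $B$ as a control. Given a target $f_d$, a weight $\lambda\ge0$ and a ball $\BB$ of admissible fields, he studies the problem
\begin{equation}\label{OP}
\text{Minimize}\quad J(B)=\frac12\|f_B(T)-f_d\|_{L^2}^2+\frac\lambda2\|D_xB\|_{L^2}^2\quad\text{over }B\in\BB,
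\end{equation}
where $f_B$ solves \eqref{VP}. His main result is spread over a chain of theorems. We prove the whole chain under his hypotheses (numbers in brackets refer to the arXiv version of \cite{knopf}):
\begin{itemize}
\item Each admissible field has a unique state $f_B$: Theorem~\ref{GWS} [Thms.~8, 13].
\item The map $B\mapsto f_B$ is Lipschitz, compact and Fr\'echet differentiable: Proposition~\ref{LIP} and Theorem~\ref{FD} [Cor.~15, Prop.~16, Thm.~22].
\item An optimal field exists: Theorem~\ref{EX} [Thm.~24].
\item Local minimizers satisfy a variational inequality, and interior ones an optimality system: Theorems~\ref{ADJ} and~\ref{NOC} [Thms.~27, 29, Cor.~30].
\item A condition of second order is sufficient: Theorem~\ref{SSC} [Cor.~33, Thm.~34].
\item Uniqueness holds if $T/\lambda$ is small: Theorem~\ref{UNI} [Thm.~35, Cor.~36].
\end{itemize}

Three devices make the proof short. First, we bound the velocities by a virial inequality centered at one particle and weighted with the speed of the others. It replaces both the Pfaffelmoser-Schaeffer decomposition invoked in \cite{knopf} and the compensated integrability used in \cite{wu}. Multipliers of this Morawetz type occur in the dispersion lemmas of Lions and Perthame \cite{LP2}. The closest antecedent is the weighted passage lemma of Z.~Wang \cite[Sect.~2.2]{wang}, who applies it to the long-time behavior of a solution already known to be global. That radial weights are unaffected by $B$ is also exploited in \cite{wu}.

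Second, we work in two function spaces that the flow of every admissible field preserves. A single linear estimate then covers differences of states, the linearized state and the costate. The approximation by smooth controls, repeated at each stage of \cite{knopf}, disappears.

Third, we expand $J(B+H)$ exactly. Such expansions are known for bilinear control systems from M.~S.~Aronna, J.~F.~Bonnans and A.~Kr\"oner \cite[Prop.~3.1]{ABK}; see also N.~Pogodaev and M.~Staritsyn \cite{PS}. Here the expansion gives $J''$ without differentiating the costate, as is done in \cite{knopf,KW}. It also gives uniqueness on all of $\BB$, boundary included. For finitely many field coils, sufficiency of the first order conditions for small $T/\lambda$ was shown by Knopf and J.~Weber \cite{KW}.

\section{Notation and auxiliary estimates}

We fix $T,K>0$, $3<\beta<\infty$, $\gamma=1-3/\beta$ and $\fo,f_d\in C^2_c(\RR^6)$ with $\fo\ge0$. We write $z=(x,v)$, $U_r$ for the open ball of radius $r$ about the origin, $\|\cdot\|_p$ for $L^p$-norms and $\langle\cdot,\cdot\rangle$ for $L^2$-products. Constants $C$ depend only on $\fo,T,K,\beta$ and the radii of the supports involved, and where these occur also on $f_d$ and a cut-off $\chi$. They never depend on $\lambda$ and can be taken nondecreasing in $T$.

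The two spaces mentioned above are
\[
\XX_j:=C^{j,\gamma}(\RR^6)\cap W^{j+1,\beta}(\RR^6),\qquad j=0,1 .
\]
The space $\XX_0$ is an algebra, and $\partial_z$ maps $\XX_1$ to $\XX_0$. By Morrey's embedding $W^{j+1,\beta}(\RR^3)\subset C^{j,\gamma}(\RR^3)$, functions $a=a(x)$ satisfy
\begin{equation}\label{MULT}
\|au\|_{\XX_j}\le C\|a\|_{W^{j+1,\beta}(\RR^3)}\|u\|_{\XX_j}\qquad\text{if }\supp u\subset U_r .
\end{equation}
We use two standard interpolation facts. A uniformly convergent sequence that is bounded in $C^{k,\gamma}$ converges in $C^k_b$, and
\begin{equation}\label{INT}
\|u\|_{C^1_b}\le C\|u\|_{C^{0,\gamma}}^{\gamma}\|u\|_{C^{1,\gamma}}^{1-\gamma}.
\end{equation}
From potential theory we quote the following.

\begin{lemma}\label{POT}
Let $\supp\rho\subset U_r\subset\RR^3$ and $\psi=|\cdot|^{-1}*\rho$.
\begin{itemize}
\item[\rm(a)] $\|\nabla\psi\|_{W^{k+1,p}}\le C\|\rho\|_{W^{k,p}}$ for $p\in\{2,\beta\}$ and $k\in\{0,1,2\}$.
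\item[\rm(b)] With an absolute constant $c$, $\|\nabla\psi\|_\infty\le c(\|\rho\|_1+\|\rho\|_\infty)$ and, for Lipschitz $\rho$,
\[
\|D^2\psi\|_\infty\le c\big[(1+\|\rho\|_\infty)(1+\ln_+\|\nabla\rho\|_\infty)+\|\rho\|_1\big].
\]
\end{itemize}
\end{lemma}

Item (a) follows from the Calder\'on-Zygmund inequality \cite[Thm.~9.9]{GT} and Young's inequality. Item (b) is \cite[Lemma P1]{rein}, extended by mollification.

For compactly supported functions on $\RR^6$ we define, as in \cite{knopf},
\[
\Phi_{\varphi,u}(x):=-\iint\frac{x-y}{|x-y|^3}\cdot\delv\varphi(y,w)\,u(y,w)\dd w\dd y .
\]
Integration by parts in $w$ and the oddness of the kernel give
\begin{equation}\label{DUAL}
\Phi_{\varphi,u}=-\Phi_{u,\varphi},\qquad \langle E_u\cdot\delv\varphi,g\rangle=\langle u,\Phi_{\varphi,g}\rangle .
\end{equation}
If $\varphi$, $u$ and $\chi\in C^2_c(\RR^6)$ are supported in $U_r$, then Lemma~\ref{POT}(a) and \eqref{MULT} yield
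\begin{align}
\|E_u\cdot\delv\varphi\|_2+\|\chi\Phi_{\varphi,u}\|_2&\le C\|\delv\varphi\|_\infty\|u\|_2,\label{OP2}\\
\|E_u\cdot\delv\varphi\|_{\XX_0}+\|\chi\Phi_{\varphi,u}\|_{\XX_1}&\le C\|\varphi\|_{\XX_1}\|u\|_{\XX_0}.\label{OPX}
\end{align}

A \textbf{strong solution} is a function in $H^1(]0,T[\times\RR^6)$ that vanishes for $z$ outside some ball, satisfies its equation almost everywhere and attains its initial or final value. This class contains both solution classes of \cite{knopf}. For $E,B\in L^2(0,T;L^\infty(\RR^3))$ let
\[
L=\partial_t+v\cdot\partial_x+(E+v\times B)\cdot\delv .
\]
The vector field $(v,E+v\times B)$ is divergence free. Hence functions $u,g$ of the above class satisfy
\begin{equation}\label{GREEN}
\ddt\langle u,g\rangle=\langle Lu,g\rangle+\langle u,Lg\rangle .
\end{equation}
Suppose that $Lu=\cA u+b$ with $\|\cA u(t)\|_2\le C\|u(t)\|_2$. Taking $g=u$ and applying Gronwall's lemma, we get
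\begin{equation}\label{EN}
\sup_t\|u(t)\|_2\le C\Big(\|u(t_0)\|_2+\int_0^T\|b(t)\|_2\dd t\Big),\qquad t_0\in\{0,T\},
\end{equation}
with a constant independent of $E$ and $B$.

\section{Admissible fields and their states}

\subsection{Admissible fields and their characteristics}

\begin{definition}
Let $\WW=L^2(0,T;W^{2,\beta}(\RR^3;\RR^3))$ and $\VV=\WW\cap L^2(0,T;H^1(\RR^3;\RR^3))$, the latter with the sum of the two norms. The \textbf{admissible fields} are the elements of $\BB=\{B\in\VV:\|B\|_\VV\le K\}$.
\end{definition}

As $K$ is arbitrary, the estimates below hold on every ball of $\VV$. By the inequalities of H\"older and Sobolev,
\begin{equation}\label{SOB}
|H|_r:=\int_0^T\|H(t)\|_{L^2(U_r)}\dd t\le C\sqrt T\,\|D_xH\|_2,\qquad H\in\VV .
\end{equation}

\begin{lemma}\label{FLOW}
Let $E,B\in\WW$. The system $\dot X=V$, $\dot V=E(s,X)+V\times B(s,X)$ has a continuous flow $Z(s,t,z)$ with $Z(t,t,z)=z$, and each $Z(s,t,\cdot)$ is a measure preserving $C^1$-diffeomorphism. Moreover:
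\begin{itemize}
\item[\rm(a)] $\big|\frac{\mathrm d}{\mathrm ds}|V|\big|\le|E(s,X)|$. Hence $Z(s,t,U_r)\subset U_{r'}$ for a radius $r'$ depending only on $r$, $T$ and a bound for $\|E\|_{L^1(0,T;L^\infty)}$.
\item[\rm(b)] For $z\in U_r$, $|D_zZ(s,t,z)|\le\exp\big|C\int_s^t(1+\|D_xE\|_\infty+\|B\|_{C^1_b})\dd\tau\big|$.
\item[\rm(c)] If $\supp u\subset U_r$, then $\|u\circ Z(s,t,\cdot)\|_{\XX_j}\le C\|u\|_{\XX_j}$ for $j=0,1$, where $C$ also depends on bounds for $\|E\|_\WW$ and $\|B\|_\WW$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $a=(v,E+v\times B)$ is divergence free, grows at most linearly and lies in $L^2(0,T;C^{1,\gamma})$ on every ball. So the flow exists by Carath\'eodory's theory. Item (a) holds because $V\cdot(V\times B)=0$. Gronwall's lemma for $\partial_sD_zZ=D_za(s,Z)D_zZ$ gives (b). Applied to the difference of this equation at two points, it bounds $D_zZ$ in $C^{0,\gamma}$ on balls. If $E$ and $B$ are smooth in $x$, one more differentiation gives
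\[
|D_z^2Z(s,t,z)|\le C\int_0^T|D_z^2a(\tau,Z(\tau,t,z))|\dd\tau .
\]
The flow preserves measure, so Minkowski's inequality bounds $D_z^2Z$ in $L^\beta$ on balls. This bound persists for general $E,B$, since the flows of their mollifications converge locally uniformly. The chain rule gives (c).
\end{proof}

\subsection{A bound on the velocity support}

\begin{proposition}\label{VEL}
Let $B\in\BB$ and $\tau\le T$. Let $f$ be continuous on $[0,\tau]\times\RR^6$, compactly supported and uniformly Lipschitz in $z$. Suppose that $f(t)=\fo\circ Z(0,t,\cdot)$, where $Z$ is the flow of $E=E_f$ and $B$. Then $|v|\le P_*$ on $\supp f$, where $P_*$ depends only on $\fo,T,K,\beta$.
\end{proposition}

\begin{proof}
\textit{Step 1: Conserved quantities.} The function $f$ solves \eqref{VP}, and its $L^p$-norms are constant. Let $\rho=\rho_f$ and $\mathbf j=\int vf\dd v$. Then $\partial_t\rho+\operatorname{div}\mathbf j=0$, and so
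\[
\ddt\iint|v|^2f\dd z=2\int\mathbf j\cdot E\dd x=-\ddt\int\rho\,\psi_f\dd x .
\]
As $\rho\psi_f\ge0$, the kinetic energy is bounded. Optimizing $\rho\le C\kappa^3+\kappa^{-2}\int|v|^2f\dd v$ in $\kappa$ gives $\|\rho\|_{5/3}\le C$. Since $|x|^{-2}\in L^{5/4}(U_1)$, Young's inequality yields $\int\rho|E|\dd x\le\|\rho\|_1^2+C\|\rho\|_{5/3}^2$. Altogether,
\begin{equation}\label{CONS}
\iint(1+|v|^2+|E|)f\dd z\le C .
\end{equation}

\textit{Step 2: The virial inequality.} Let $P=1+\max\{|v|:(t,x,v)\in\supp f\}$. Fix a characteristic $(X,V)$ starting in $\supp\fo$ and put
\[
I=\int_0^\tau|E(t,X(t))|\dd t,\qquad\text{so that}\qquad |V|\le C+I,\quad \int_0^\tau|\dot V|\dd t\le I+CP .
\]
Let $\eps=P^{-3}$ and $m(\xi)=\xi\,(\eps+|\xi|)^{-7/8}$. This map is $C^1$ on $\RR^3$, and
\[
\eta\cdot Dm(\xi)\eta\ge\tfrac18|\eta|^2(\eps+|\xi|)^{-7/8}.
\]
For any other characteristic $(Y,W)$ starting in $\supp\fo$, set $\xi=Y-X$ and $\eta=W-V=\dot\xi$. Then $|\eta|\le2P$, $|\xi|\le CP$ and $|m(\xi)|\le CP^{1/8}$. By the product rule and Lemma~\ref{FLOW}(a),
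\[
\ddt\big(|W|\,m(\xi)\cdot\eta\big)\ge\frac{|W||\eta|^2}{8(\eps+|\xi|)^{7/8}}-CP^{1/8}\Big(P|E(t,Y)|+|W|^2\|B(t)\|_\infty+|W||\dot V|\Big).
\]
Integrate over $[0,\tau]$ and over the starting point of $(Y,W)$, with weight $\fo$. The flow carries $\fo$ to $f(t)$. Hence \eqref{CONS} controls the error terms and the terms at $t=0,\tau$, and we obtain
\begin{equation}\label{VIR}
\int_0^\tau\!\!\iint\frac{|w||w-V(t)|^2f(t,y,w)}{(\eps+|y-X(t)|)^{7/8}}\dd w\dd y\dd t\le CP^{1/8}(P+I).
\end{equation}

\textit{Step 3: Conclusion.} Outside the balls of radius $\kappa$ about $0$ and $V$ we have $|w||w-V|^2\ge\kappa^3$. Thus $\rho\le C\kappa^3+\kappa^{-3}\int|w||w-V|^2f\dd w$ for all $\kappa>0$, that is,
\[
\rho^2\le C\int|w||w-V|^2f\dd w .
\]
We now estimate $I\le\int_0^\tau\!\int\rho\,|y-X|^{-2}\dd y\dd t$. Because $\rho\le CP^3$, the region $|y-X|\le\eps$ contributes at most $C$. On the rest we use Cauchy-Schwarz and \eqref{VIR}:
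\begin{align*}
I&\le C+C\Big(\int_0^\tau\!\!\int\frac{\rho^2\dd y\dd t}{(\eps+|y-X|)^{7/8}}\Big)^{1/2}\Big(\int_{|\xi|>\eps}|\xi|^{7/8-4}\dd\xi\Big)^{1/2}\\
&\le C+CP^{1/16}(P+I)^{1/2}\eps^{-1/16}=C+CP^{1/4}(P+I)^{1/2}.
\end{align*}
Hence $I\le CP^{3/4}$. Since $(X,V)$ was arbitrary, $P\le C+CP^{3/4}$, and $P$ is bounded.
\end{proof}

\subsection{Strong solutions for admissible fields}

\begin{theorem}\label{GWS}
For $B\in\BB$, problem \eqref{VP} has a unique strong solution $f_B$. It satisfies $f_B(0)=\fo$ everywhere, $\|f_B(t)\|_p=\|\fo\|_p$ for $1\le p\le\infty$, and $\supp f_B(t)\subset U_R$ with $R=R(\fo,T,K,\beta)$. Moreover $f_B\in C([0,T];C^1_b)\cap W^{1,2}(0,T;C_b)$ with
\[
\sup_t\|f_B(t)\|_{\XX_1}+\|f_B\|_{W^{1,2}(0,T;C_b)}\le C .
\]
If $B$ is continuous, then $f_B$ is a classical solution. If $B\in C([0,T];C^2_b)$, then $f_B\in C([0,T];C^2_b)$.
\end{theorem}

\begin{proof}
\textit{Step 1: A truncated problem.} Let $\hat E_u$ be the electric field of $u\,\mathbf 1_{\{|v|\le P_*+1\}}$, and let $Z_u$ be the flow of $\hat E_u$ and $B$. If
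\begin{equation}\label{S}
0\le u\le\|\fo\|_\infty,\qquad\|u(t)\|_1\le\|\fo\|_1,
\end{equation}
then $\|\hat E_u\|_\infty\le C$. So all characteristics starting in $\supp\fo$ stay in a ball $U_R$ that does not depend on $u$. Given a continuous $\mu\ge0$, let $S$ be the set of continuous $u$ on $[0,T]\times\RR^6$ that satisfy \eqref{S}, vanish for $|z|\ge R$ and obey $\operatorname{Lip}u(t)\le e^{\mu(t)}$. This set is nonempty and complete in the supremum norm. Define $\Gamma u(t)=\fo\circ Z_u(0,t,\cdot)$.

Lemma~\ref{POT}(b) gives $\|D_x\hat E_u(t)\|_\infty\le C(1+\mu(t))$. Hence, by Lemma~\ref{FLOW}(b),
\[
\operatorname{Lip}\Gamma u(t)\le\exp\Big(C_1+C_1\int_0^t\mu\dd s\Big)
\]
with $C_1$ independent of $\mu$. For $\mu(t)=C_1e^{C_1t}$ the right-hand side equals $e^{\mu(t)}$, so $\Gamma$ maps $S$ into itself. Gronwall's lemma for the difference of two flows shows that
\[
\|\Gamma u(t)-\Gamma\tilde u(t)\|_\infty\le C\int_0^t\|\hat E_u-\hat E_{\tilde u}\|_\infty\dd s\le C\int_0^t\|u(s)-\tilde u(s)\|_\infty\dd s .
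\]
Thus a power of $\Gamma$ is a contraction, and $\Gamma$ has a fixed point $f$.

\textit{Step 2: The truncation is inactive.} The largest speed in $\supp f(t)$ is continuous in $t$ and initially at most $P_*$. As long as it has not exceeded $P_*+1$, we have $\hat E_f=E_f$, so it is at most $P_*$ by Proposition~\ref{VEL}. It therefore never reaches $P_*+1$, and $f$ solves \eqref{VP} on $[0,T]$.

\textit{Step 3: Regularity.} Since $f\in S$, the field $E_f(t)$ is bounded in $W^{2,\beta}$. By Lemma~\ref{FLOW}(c), $f(t)$ is bounded in $\XX_1$, and by interpolation $f\in C([0,T];C^1_b)$. The assertions on $\partial_tf$ are read off from \eqref{VP}. Now $E_f(t)$ is even bounded in $W^{3,\beta}\subset C^{2,\gamma}$, so $E_f\in C([0,T];C^2_b)$. If $B$ lies in this space too, then $D_z^2Z$ exists and is continuous, and hence so is $D_z^2f$.

\textit{Step 4: Uniqueness.} Let $\tf$ be any strong solution. Then $E_{\tf}\in L^2(0,T;H^2)\subset L^2(0,T;L^\infty)$. With $L$ formed from $E_{\tf}$ and $B$, the difference $h=\tf-f$ solves $Lh=-E_h\cdot\delv f$, $h(0)=0$. By \eqref{OP2} and \eqref{EN}, $h=0$.
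\end{proof}

From now on $f=f_B$, and $L$ and $Z$ are formed from $E_f$ and $B$.

\section{A linear Vlasov equation}

\begin{proposition}\label{LIN}
Let $B\in\BB$, and let $\varphi$ be the state of any admissible field. Let
\[
\cA u=-E_u\cdot\delv\varphi\ \text{ and }\ j=0,\qquad\text{or}\qquad\cA u=\chi\Phi_{\varphi,u}\ \text{ and }\ j\in\{0,1\},
\]
where $\chi\in C^2_c(\RR^6)$. Let $u_0\in\XX_j$, and let $b$ be measurable with $\int_0^T\|b(t)\|_{\XX_j}^2\dd t<\infty$. Suppose that $\varphi(t)$, $\chi$, $u_0$ and $b(t)$ are supported in $U_r$. Then for $t_0\in\{0,T\}$ the problem
\[
Lu=\cA u+b,\qquad u(t_0)=u_0
\]
has a unique strong solution. It is continuous, is supported in $U_{r'}$, and satisfies \eqref{EN} and
\begin{equation}\label{XEST}
\sup_t\|u(t)\|_{\XX_j}\le C\Big(\|u_0\|_{\XX_j}+\int_0^T\|b(t)\|_{\XX_j}\dd t\Big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the Volterra equation
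\begin{equation}\label{DUH}
u(t,z)=u_0(Z(t_0,t,z))+\int_{t_0}^t(\cA u+b)(s,Z(s,t,z))\dd s .
\end{equation}
Since $\cA u$ is supported in $U_r$, the right-hand side is supported in $U_{r'}$. By \eqref{OPX} and Lemma~\ref{FLOW}(c), both $\cA$ and composition with $Z$ are bounded on $\XX_j$ for such supports. By Minkowski's inequality, the Picard iterates therefore converge in the norm $\sup_t\|\cdot\|_{\XX_j}$, and Gronwall's lemma gives \eqref{XEST}. Changing variables along the flow shows that the limit solves the problem in the sense of distributions. As $\partial_zu\in L^\infty(0,T;L^2)$, the equation gives $\partial_tu\in L^2$, so $u$ is a strong solution. By \eqref{OP2}, estimate \eqref{EN} applies, and it implies uniqueness.
\end{proof}

\section{Continuity, compactness and differentiability of the field-state operator}

For $B,B+H\in\BB$ we write $\tf=f_{B+H}$ and $h=\tf-f$. Subtracting the two Vlasov equations gives
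\begin{equation}\label{DIFF}
Lh=-(E_h+v\times H)\cdot\delv\tf,\qquad h(0)=0 .
\end{equation}

\begin{proposition}\label{LIP}
\begin{itemize}
\item[\rm(a)] The difference $h$ satisfies
\begin{gather*}
\sup_t\|h(t)\|_2\le C|H|_R,\qquad\sup_t\|h(t)\|_{\XX_0}\le C\|H\|_\WW,\\
\|h\|_{C([0,T];C^1_b)}+\|h\|_{W^{1,2}(0,T;C_b)}\le C\|H\|_\WW^\gamma .
\end{gather*}
\item[\rm(b)] If $B_n,B\in\BB$ and $B_n\rightharpoonup B$ in $\WW$, then $f_{B_n}\to f_B$ in $C([0,T];C^1_b)$, and weakly in $W^{1,2}(0,T;L^p)\cap L^2(0,T;W^{1,p}\cap W^{2,\beta})$ for $1\le p<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The first line is Proposition~\ref{LIN} for \eqref{DIFF}, with $b=-(v\times H)\cdot\delv\tf$ estimated by \eqref{MULT}. As $h$ is bounded in $\XX_1$, inequality \eqref{INT} gives the bound in $C^1_b$. Then \eqref{DIFF} gives the bound for $\partial_th$.

(b) By Theorem~\ref{GWS}, Arzel\`a-Ascoli and interpolation, every subsequence of $(f_{B_n})$ has a subsequence converging in the stated senses. In $(v\times B_n)\cdot\delv f_{B_n}$ one factor converges weakly and the other uniformly. So the limit is a strong solution for $B$, and it equals $f_B$.
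\end{proof}

Regularity of derivatives will come from a converse of Taylor's theorem \cite{AD,johanis}. We include the proof.

\begin{lemma}\label{TAY}
Let $G$ map $\mathbb B_{3K}$ into a Banach space, and let $n\in\{1,2\}$. Suppose that for each $B\in\BB$ there is a continuous polynomial $\pi_B$ of degree at most $n$ with
\[
\|G(A)-\pi_B(A)\|\le C\|A-B\|_\VV^{n+\gamma},\qquad A\in\mathbb B_{3K}.
\]
Then $G$ is $n$ times Fr\'echet differentiable in the interior of $\BB$, with $G^{(i)}(B)=\pi_B^{(i)}(B)$, and $\|G^{(n)}(A)-G^{(n)}(B)\|\le C\|A-B\|_\VV^\gamma$ there.
\end{lemma}

\begin{proof}
Let $A,B\in\BB$, $\delta=\|A-B\|_\VV$ and $\|H\|_\VV\le1$. The polynomial $s\mapsto(\pi_A-\pi_B)(A+s\delta H)$ is $O(\delta^{n+\gamma})$ at $s=-1,0,1$, and hence so are its coefficients. By polarization, $\|\pi_A^{(i)}(A)-\pi_B^{(i)}(A)\|\le C\delta^{n+\gamma-i}$. For $i<n$ this says that $A\mapsto\pi_A^{(i)}(A)$ has the derivative $\pi_B^{(i+1)}(B)$ at $B$. For $i=n$ it is the H\"older estimate.
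\end{proof}

\begin{theorem}\label{FD}
The map $B\mapsto f_B$ is Fr\'echet differentiable from $\VV$ to $C([0,T];L^2)$, and its derivative is $\gamma$-H\"older continuous on $\BB$. The function $u=f_B'[H]$ is the unique strong solution of
\begin{equation}\label{LINEQ}
Lu=-(E_u+v\times H)\cdot\delv f,\qquad u(0)=0 .
\end{equation}
It is bounded and supported in $U_R$. For $B,B+H\in\BB$,
\begin{equation}\label{REM}
\sup_t\|u(t)\|_2\le C|H|_R,\qquad\sup_t\|h(t)-u(t)\|_2\le C\|H\|_\VV^\gamma\,|H|_R .
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{LIN} provides $u$ and the first estimate. By \eqref{DUH}, $\supp u(t)\subset\supp f(t)$. The remainder $d=h-u$ solves
\[
Ld=-E_d\cdot\delv f-(E_h+v\times H)\cdot\delv h,\qquad d(0)=0 .
\]
The second estimate thus follows from \eqref{OP2}, \eqref{EN} and Proposition~\ref{LIP}(a). It shows that $d=O(\|H\|_\VV^{1+\gamma})$ uniformly on every ball of $\VV$, and Lemma~\ref{TAY} applies with $n=1$.
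\end{proof}

\section{The tracking type control problem}

\begin{theorem}\label{EX}
Problem \eqref{OP} has a globally optimal solution.
\end{theorem}

\begin{proof}
The space $\VV$ is reflexive, so a minimizing sequence has a subsequence converging weakly to some $\bar B\in\BB$. Along it the tracking term converges by Proposition~\ref{LIP}(b), and $\|D_xB\|_2^2$ is weakly lower semicontinuous.
\end{proof}

\subsection{Necessary conditions of first order}

Enlarge $R$ so that $\supp f_d\subset U_R$, and let $R'$ be given by Lemma~\ref{FLOW}(a). Fix $\chi\in C^2_c(\RR^6;[0,1])$ with $\chi=1$ on $U_{R'}$. The \textbf{costate equation} is
\begin{equation}\label{CO}
Lg=\chi\Phi_{f,g},\qquad g(T)=f(T)-f_d .
\end{equation}

\begin{theorem}\label{ADJ}
For $B\in\BB$, problem \eqref{CO} has a unique strong solution $g=g_B$. It lies in $C([0,T];C^1_b)\cap W^{1,2}(0,T;C_b)$, is bounded in $\XX_1$ and hence in $H^2$, and is supported in a ball $U_{R^*}$, all uniformly in $B$. Its values on $U_R$ do not depend on $\chi$. With $\tg=g_{B+H}$, the difference $k=\tg-g$ satisfies
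\[
\|k\|_{C([0,T];C_b)}\le C\|H\|_\WW,\qquad\|k\|_{C([0,T];C^1_b)}+\|k\|_{W^{1,2}(0,T;C_b)}\le C\|H\|_\WW^\gamma .
\]
\end{theorem}

\begin{proof}
The final value is bounded in $\XX_1$, so Proposition~\ref{LIN} applies with $j=1$. Regularity in time follows by interpolation and from the equation. If $e$ is the difference of the solutions for two cut-offs, then by \eqref{DUH}, for $z\in U_R$,
\[
|e(t,z)|\le\int_t^T\|\Phi_{f,e}(s)\|_\infty\dd s\le C\int_t^T\|e(s)\|_{L^\infty(U_R)}\dd s .
\]
Hence $e=0$ on $U_R$. Finally, by \eqref{DUAL},
\begin{equation}\label{KEQ}
Lk=\chi\Phi_{f,k}-\chi\Phi_{\tg,h}-(E_h+v\times H)\cdot\delv\tg,\qquad k(T)=h(T).
\end{equation}
By \eqref{OPX}, \eqref{XEST} and Proposition~\ref{LIP}(a), $\sup_t\|k(t)\|_{\XX_0}\le C\|H\|_\WW$. The remaining bounds follow from \eqref{INT} and \eqref{KEQ}.
\end{proof}

The next identity is the basis of the optimality conditions. Define
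\begin{gather*}
p_B:=\int v\times\delv f_B\;g_B\dd v,\\
Q_B(H,h):=\lambda\|D_xH\|_2^2+\|h(T)\|_2^2+2\int_0^T\big\langle(E_h+v\times H)\cdot\delv g_B,\,h\big\rangle\dd t .
\end{gather*}

\begin{lemma}\label{KEY}
For $B,B+H\in\BB$ and $h=f_{B+H}-f_B$,
\begin{equation}\label{EXACT}
J(B+H)=J(B)+\lambda\langle D_xB,D_xH\rangle+\langle p_B,H\rangle+\tfrac12Q_B(H,h).
\end{equation}
\end{lemma}

\begin{proof}
On $\supp h$ we have $\chi=1$. By \eqref{GREEN}, \eqref{CO}, \eqref{DUAL} and \eqref{DIFF},
\begin{align*}
\ddt\langle h,g\rangle=\langle Lh+E_h\cdot\delv f,g\rangle
&=-\langle(v\times H)\cdot\delv f,g\rangle-\langle(E_h+v\times H)\cdot\delv h,g\rangle\\
&=\int p_B\cdot H\dd x+\langle(E_h+v\times H)\cdot\delv g,h\rangle .
\end{align*}
Integration over $[0,T]$ gives a formula for $\langle h(T),f(T)-f_d\rangle$. Insert it after expanding the two squares in $J(B+H)$.
\end{proof}

\begin{theorem}\label{NOC}
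The functional $J$ is Fr\'echet differentiable with $J'(B)=-\lambda\Delta_xB+p_B$, that is,
\[
J'(B)[H]=\lambda\langle D_xB,D_xH\rangle+\langle p_B,H\rangle,\qquad H\in\VV .
\]
Every local minimizer $\bar B$ of \eqref{OP} satisfies
\begin{equation}\label{VI}
J'(\bar B)[B-\bar B]\ge0\qquad\text{for all }B\in\BB .
\end{equation}
If $\|\bar B\|_\VV<K$, then $J'(\bar B)=0$. If in addition $\lambda>0$, then $\bar B\in C([0,T];C^2_b)$, and $(f_{\bar B},g_{\bar B},\bar B)$ is a classical solution of the \textbf{optimality system}, which consists of \eqref{VP}, \eqref{CO} and
\begin{equation}\label{OS}
B(t,x)=-\frac1{4\pi\lambda}\iint\frac{w\times\delv f(t,y,w)\;g(t,y,w)}{|x-y|}\dd w\dd y .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{OP2}, \eqref{SOB} and Proposition~\ref{LIP}(a), $Q_B(H,h)=O(\|H\|_\VV^2)$. So \eqref{EXACT} gives the derivative, and convexity of $\BB$ gives \eqref{VI}. At an interior point both signs of each direction are allowed, whence $\lambda\Delta_x\bar B=p_{\bar B}$ for almost all $t$. The two sides of \eqref{OS} then differ by a harmonic function in $L^6(\RR^3)$, which must vanish.

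The function $p_{\bar B}$ is continuous, supported in $U_R$ and bounded in $W^{1,\beta}$, because $f,g$ are bounded in $\XX_1$. Hence $\bar B$ is continuous into $C_b$, and bounded in $C^{2,\gamma}$ by Lemma~\ref{POT}(a). By interpolation $\bar B\in C([0,T];C^2_b)$. The equations now show that $\partial_tf$ and $\partial_tg$ are continuous.
\end{proof}

\subsection{Sufficient conditions of second order}

\begin{theorem}\label{SSC}
\begin{itemize}
\item[\rm(a)] $J$ is twice Fr\'echet differentiable with $J''(B)[H,H]=Q_B(H,f_B'[H])$, and $J''$ is $\gamma$-H\"older continuous on $\BB$.
\item[\rm(b)] Let $N(H)=\|H\|_\VV^\alpha$ with $0<\alpha<2+\gamma$, or let $N(H)=\|D_xH\|_2^2$. Suppose that $\bar B\in\BB$ satisfies \eqref{VI}, and that $J''(\bar B)[H,H]\ge\eps N(H)$ for some $\eps>0$ and all $H\in\BB$. Then there is $\delta>0$ such that
\[
J(B)\ge J(\bar B)+\tfrac\eps4N(B-\bar B)\qquad\text{for all }B\in\BB\text{ with }\|B-\bar B\|_\VV<\delta .
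\]
In particular, $\bar B$ is a strict local minimizer.
\end{itemize}
\end{theorem}

\begin{proof}
With $u=f_B'[H]$ and $d=h-u$, the difference $Q_B(H,h)-Q_B(H,u)$ equals
\[
\langle d(T),h(T)+u(T)\rangle+2\int_0^T\langle E_d\cdot\delv g,h\rangle+\langle(E_u+v\times H)\cdot\delv g,d\rangle\dd t .
\]
Hence \eqref{EXACT}, \eqref{OP2}, \eqref{REM} and \eqref{SOB} give, uniformly on every ball of $\VV$,
\begin{equation}\label{TAYJ}
\big|J(B+H)-J(B)-J'(B)[H]-\tfrac12Q_B(H,f_B'[H])\big|\le C\|H\|_\VV^\gamma\|D_xH\|_2^2 .
\end{equation}
A larger ball requires a larger cut-off, but the left-hand side only involves $g_B$ on $U_R$, which is unaffected. Lemma~\ref{TAY} with $n=2$ now proves (a). For (b), take $\bar B$ as base point in \eqref{TAYJ} and $H=B-\bar B$. If $\delta$ is small, then $H\in\BB$ and the right-hand side is at most $\frac\eps4N(H)$.
\end{proof}

\begin{remark}\rm
The first choice of $N$ is the one in \cite{knopf}. Its hypothesis cannot be met, because $J''(B)[H,H]\le(\lambda+C)\|D_xH\|_2^2$ and rapidly oscillating $H$ with $\|H\|_\VV=K$ make this arbitrarily small. The second choice is the usual two-norm form. Its hypothesis on $J''$ holds in the setting of Theorem~\ref{UNI}(a).
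\end{remark}

\begin{remark}\rm
Differentiability of the costate \cite[Lemma 31]{knopf} was not needed, but it follows quickly. With $u$ and $d$ as above, let $\omega$ solve
\[
L\omega=\chi\Phi_{f,\omega}-\chi\Phi_{g,u}-(E_u+v\times H)\cdot\delv g,\qquad\omega(T)=u(T).
\]
(The final value is $u(T)$, not $0$ as printed there.) By \eqref{KEQ}, $k-\omega$ has the final value $d(T)$ and the source
$b=-\chi\Phi_{g,d}-E_d\cdot\delv g-\chi\Phi_{k,h}-(E_h+v\times H)\cdot\delv k$.
By \eqref{EN} it is $O(\|H\|_\VV^{1+\gamma})$ in $C([0,T];L^2)$. So $g_B'[H]=\omega$, and $g_B'$ is $\gamma$-H\"older continuous by Lemma~\ref{TAY}. Integration by parts in $v$ gives
\begin{equation}\label{PDIFF}
p_{B+H}-p_B=\int v\times(k\,\delv f-h\,\delv\tg)\dd v .
\end{equation}
Hence $J''(B)[H_1,H]=\lambda\langle D_xH_1,D_xH\rangle-\langle v\times H_1,\,\omega\,\delv f-u\,\delv g\rangle$, which is the formula used in \cite{knopf}.
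\end{remark}

\subsection{Uniqueness on short time intervals}

\begin{theorem}\label{UNI}
Let $0<\lambda\le1$.
\begin{itemize}
\item[\rm(a)] There is $c=c(\fo,f_d,K,\beta)>0$ such that for $T/\lambda\le c$ and $B,B+H\in\BB$,
\[
J(B+H)\ge J(B)+J'(B)[H]+\tfrac\lambda4\|D_xH\|_2^2 .
\]
Then exactly one $\bar B\in\BB$ satisfies \eqref{VI}. It is the only local and the only global minimizer.
\item[\rm(b)] For $r,M>0$ there is $c=c(r,M)>0$ with the following property. If $T/\lambda\le c$, the optimality system has at most one classical solution $(f,g,B)$ with $B\in C([0,T];C^1_b)$ such that $f(t)$ and $g(t)$ are supported in $U_r$ and bounded by $M$ in $C^1_b$.
\end{itemize}
\end{theorem}

In (b) the fields need not be admissible. The threshold in \cite{knopf} depends on $r$ and $M$ as well, through the constants in its proof.

\begin{proof}
We take $c\le1$. Then $T\le1$, and we may use the radii, cut-off and constants that belong to $T=1$.

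(a) By \eqref{OP2}, Proposition~\ref{LIP}(a) and \eqref{SOB},
\[
Q_B(H,h)\ge\lambda\|D_xH\|_2^2-C|H|_R^2\ge(\lambda-CT)\|D_xH\|_2^2 .
\]
For $CT\le\lambda/2$ the inequality follows from \eqref{EXACT}. It makes every solution of \eqref{VI} a strict global minimizer, so there is at most one. Theorems~\ref{EX} and~\ref{NOC} give the rest.

(b) The differences $h,k,H$ of two solutions satisfy \eqref{DIFF} and \eqref{KEQ}. By \eqref{OP2} and \eqref{EN}, in which only $0\le\chi\le1$ matters,
\[
\sup_t\big(\|h(t)\|_2+\|k(t)\|_2\big)\le C|H|_r,\qquad C=C(r,M).
\]
On the other hand, \eqref{OS}, \eqref{PDIFF} and Young's inequality give
\[
\|H(t)\|_{L^2(U_r)}\le\frac C\lambda\big(\|h(t)\|_2+\|k(t)\|_2\big).
\]
Together, $|H|_r\le C\,(T/\lambda)\,|H|_r$. For small $T/\lambda$ this forces $|H|_r=0$. Hence $h=k=0$, and $H=0$ by \eqref{OS}.
\end{proof}

\end{document}
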